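# Frobenius–Schur indicators and the involution module: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marberg showed that the multiplicities in the involution module of a finite Coxeter group are the Fourier transform of a unique indicator function on its unipotent characters. We give a shorter proof that needs no computer. For Weyl groups, one double count replaces Kottwitz's analysis of the classical types and Casselman's computation of the exceptional types. The non-crystallographic types are done by hand from their defining data. We also correct the wording of the uniqueness assertion for some dihedral groups.

## 1. Introduction

Let $(W,S)$ be a finite irreducible Coxeter system. We count $1$ as an involution. The involution module $\varrho_W$ has a basis $a_\sigma$ indexed by the involutions, and $s\in S$ acts by

$$s\,a_\sigma=\begin{cases}-a_\sigma&\text{if } s\sigma=\sigma s\text{ and }\ell(\sigma s)<\ell(\sigma),\\ a_{s\sigma s}&\text{otherwise.}\end{cases}$$

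Let $\chi_W$ be its character.

We use the set $\mathrm{Uch}(W)\supset\mathrm{Irr}(W)$ of unipotent characters and its Fourier matrix $\mathbf M$, defined in [L1, L3, L4, Ma], with the conventions of [M]. Each $\Phi\in\mathrm{Uch}(W)$ has a degree polynomial $\mathrm{Deg}(\Phi)$ and a Frobenius eigenvalue $\mathrm{Eig}(\Phi)$. The matrix $\mathbf M$ is real, symmetric and block diagonal with respect to families. Each family has one special element $\Phi_0\in\mathrm{Irr}(W)$, and $\mathbf M(\Phi_0,\Phi)>0$ for every $\Phi$ in the family.

Call $\Phi$ *self-dual* if it is fixed by the formal complex conjugation $\Delta$ of [M]. Outside the dihedral types this means that $\mathrm{Eig}(\Phi)$ is real. The dihedral $\Delta$ is recalled in §4.

**Theorem 1** ([M, Theorem 1.2]). *There is a unique function $\epsilon:\mathrm{Uch}(W)\to\mathbb R$ such that*

1. *$\epsilon$ takes values in $\{-1,0,1\}$;*
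2. *$\epsilon(\Phi)\ne0$ if and only if $\Phi$ is self-dual;*
3. *$(\mathbf M\epsilon)(\Phi)=\langle\chi_W,\Phi\rangle$ for every special $\Phi$.*

*This function satisfies*

$$\chi_W=\sum_{\psi\in\mathrm{Irr}(W)}(\mathbf M\epsilon)(\psi)\,\psi. \tag{$*$}$$

*If $W$ is a Weyl group, then $\epsilon$ is the Frobenius–Schur indicator. It equals $1$ or $0$ according as $\mathrm{Eig}(\Phi)$ is real or not.*

**The wording of condition 2.** In [M] this condition is printed as "$\epsilon(\Phi)=0$ if and only if $\mathrm{Eig}(\Phi)$ is not real". It is then restated in the form above, which is the form used in the dihedral proof there. The two forms agree except for certain dihedral groups, the first being $I_2(12)$. For those groups we show in §4 that, with the printed wording, existence and $(*)$ hold but uniqueness is false.

**Earlier proofs.** The only proof I know goes type by type.

- Kottwitz [Ko] decomposed $\chi_W$ explicitly in the classical types and compared the answer with the Fourier matrices.
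- Casselman [C] verified the exceptional Weyl groups by computer.
- Lusztig and Vogan [LV, §6.4] translated these results into a statement about indicators. Geck and Malle [GM] extended it to twisted groups, again by explicit decomposition.
- Marberg [M] added the non-crystallographic types and uniqueness. He decomposed $\chi_W$ by computer in types $H_3$ and $H_4$, and computed with Malle's $74\times74$ matrix in type $H_4$.

**What is new.**

- We prove directly, with no case distinction, that the indicator of the Deligne–Lusztig character $R_w$ is $\chi_W(w)$ (Theorem 3). This identity was previously deduced from [Ko] and [C]. We reverse the deduction, and never decompose $\chi_W$ for a Weyl group.
- In types $H_3$ and $H_4$ we decompose $\chi_W$ using only the character table of $SL_2(\mathbb F_5)$.
- The computation with Malle's matrix is replaced by seven sums of small integers. Uniqueness in type $H_4$ takes four lines.

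No result of [Ko], [C] or [M] is used. For Weyl groups we use Lusztig's multiplicity formula and rationality theorem, stated in §3. Neither concerns $\varrho_W$, and both already enter the translation in [LV]. In the other types $\mathrm{Uch}(W)$ is defined by formulas and lists, and we state the parts we need.

## 2. Preliminaries

For $\Phi\in\mathrm{Uch}(W)$ define the class function

$$m_\Phi=\sum_{\psi\in\mathrm{Irr}(W)}\mathbf M(\Phi,\psi)\,\psi .$$

Then $(*)$ says that $\chi_W=\sum_\Phi\epsilon(\Phi)m_\Phi$, and it implies condition 3. So for existence it suffices to find $\epsilon$ satisfying 1, 2 and $(*)$.

If $\epsilon'$ also satisfies 1–3, then in each family

$$\sum_\Phi \mathbf M(\Phi_0,\Phi)\,\bigl(\epsilon(\Phi)-\epsilon'(\Phi)\bigr)=0. \tag{2.1}$$

If $\epsilon\ge0$ on the family, every term is nonnegative, so $\epsilon'=\epsilon$ there. This observation is from [M]. It will give uniqueness on every family except one in type $H_4$.

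For an involution $\sigma$, let $\pi_\sigma$ be the product of the positive roots $\alpha$ with $\sigma\alpha=-\alpha$, taken in the symmetric algebra of the reflection representation. For $w\in C_W(\sigma)$ write $w\pi_\sigma=\delta_\sigma(w)\pi_\sigma$. The sign character $\delta_\sigma$ is Kottwitz's.

**Lemma 2.** *The module $\varrho_W$ is the external direct sum $\bigoplus_\sigma\mathbb R\pi_\sigma$ with its natural action. Hence*

$$\chi_W(w)=\sum_{\sigma^2=1,\ \sigma w=w\sigma}\delta_\sigma(w).$$

*If $-1\in W$, then $\delta_\sigma\delta_{-\sigma}=\mathrm{sgn}$, and $\chi_W$ vanishes on elements of odd length.*

*Proof.* A simple reflection $s$ permutes the positive roots other than $\alpha_s$. So $s\pi_\sigma=-\pi_\sigma$ if $\sigma\alpha_s=-\alpha_s$, and $s\pi_\sigma=\pi_{s\sigma s}$ otherwise. This is the rule defining $\varrho_W$.

The roots with $\sigma\alpha\neq\pm\alpha$ fall into quadruples $\{\pm\alpha,\pm\sigma\alpha\}$, and the product $\alpha\cdot\sigma\alpha$ depends only on the quadruple. So the product of all positive roots is $\pi_\sigma\pi_{-\sigma}$ times a $C_W(\sigma)$-invariant. This gives $\delta_\sigma\delta_{-\sigma}=\mathrm{sgn}$. For odd $w$ the terms $\sigma$ and $-\sigma$ therefore cancel. ∎

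## 3. Weyl groups

Let $G$ be a simple algebraic group, split over $\mathbb F_q$, with Frobenius map $F$, Weyl group $W$ and flag variety $\mathcal B$. Write $\mathrm{pos}(B,B')\in W$ for relative position. Following [DL], put

$$X_w=\{B\in\mathcal B:\mathrm{pos}(B,FB)=w\},$$

and let $R_w$ be the character of $G^F$ on $\sum_i(-1)^iH^i_c(X_w)$. For a class function $f$ on $G^F$ put

$$\nu(f)=\frac1{|G^F|}\sum_{g\in G^F}f(g^2).$$

**Theorem 3.** *For every $w\in W$ we have $\nu(R_w)=\chi_W(w)$.*

The proof is a Shintani descent argument. Letting the exponent of $F$ go to $0$ is a standard device; see [DM]. Indicators and Shintani descent have been used to study $G(\mathbb F_{q^2})/G(\mathbb F_q)$ in [Ka] and [SS].

*Proof.* Fix $n\geq1$, and put $Q=q^n$, $H=G^{F^n}$ and $Y=\mathcal B^{F^{2n}}$.

*Step 1: the Lusztig–Vogan module.* We recall an elementary construction from [LV, §§1.1–1.6]. By Lang's theorem, the $H$-orbits on $Y$ are the sets

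$$Y_\sigma=\{B\in Y:\mathrm{pos}(B,F^nB)=\sigma\},\qquad \sigma^2=1.$$

Let $a_\sigma$ be the characteristic function of $Y_\sigma$. The Hecke operators

$$(T_wf)(B)=\sum_{B'\in Y,\ \mathrm{pos}(B,B')=w}f(B')$$

act on the span $M$ of the $a_\sigma$. The operator $T_w$ is the product of the $T_s$ along a reduced expression for $w$.

Given $s\in S$, the involutions fall into pairs $\{\sigma,\sigma'\}$ with $\ell(\sigma)<\ell(\sigma')$. Here $\sigma'=s\sigma$ if $s$ commutes with $\sigma$, and $\sigma'=s\sigma s$ otherwise. The operator $T_s+1$ sums over projective lines of type $s$. Such a line through a point of $Y_\sigma$ has $k$ points in $Y_\sigma$ and $k'$ points in $Y_{\sigma'}$, where

$$(k,k')=\begin{cases}(Q+1,\;Q^2-Q)&\text{if }s\sigma=\sigma s,\\(1,\;Q^2)&\text{otherwise.}\end{cases}$$

Thus

$$(T_s+1)a_\sigma=k(a_\sigma+a_{\sigma'}),\qquad (T_s+1)a_{\sigma'}=k'(a_\sigma+a_{\sigma'}).$$

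It follows that $\mathrm{Tr}(T_w\mid M)=p_w(Q)$ for a polynomial $p_w$ independent of $n$.

At $Q=1$ these formulas differ from those for $\varrho_W(s)$ only by a term $2a_{s\sigma}$ in $T_sa_\sigma$, in the commuting case. In that case $\sigma\alpha_s=\alpha_s$, so $s\sigma$ has a larger $(-1)$-eigenspace than $\sigma$. The operators $\varrho_W(s)$ preserve the dimension of this eigenspace, so the extra terms do not affect traces. Hence

$$p_w(1)=\chi_W(w).$$

*Step 2: a double count.* The abstract group $G\rtimes\langle F\rangle$ acts on $\mathcal B$. Let $Z$ be the set of triples $(a,b,B)\in GF\times GF^n\times\mathcal B$ such that

$$ab=ba,\qquad b^2B=B,\qquad \mathrm{pos}(B,aB)=w.$$

The group $G$ acts on $Z$ by conjugation. Let $\mu$ be the sum of $1/|\mathrm{Stab}|$ over the orbits. By Lang's theorem $G$ is transitive on each of the cosets $GF$ and $GF^n$. So we can compute $\mu$ by fixing either $a$ or $b$.

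Fix $a=F$, whose stabilizer is $G^F$. Then $b=gF^n$ with $g\in G^F$, and $b^2=g^2F^{2n}$. Hence

$$\mu=\frac1{|G^F|}\sum_{g\in G^F}\bigl|X_w^{\,g^2F^{2n}}\bigr|. \tag{3.1}$$

Fix instead $b=F^n$, whose stabilizer is $H$. Then $a=hF$ with $h\in H$, and $B\in Y$. Hence

$$\mu=\frac1{|H|}\,\bigl|\{(h,B)\in H\times Y:\mathrm{pos}(B,hFB)=w\}\bigr|.$$

Since $G$ is split, $F$ preserves each $Y_\sigma$. So for $B\in Y_\sigma$, as $h$ runs over $H$, the point $hFB$ visits each point of $Y_\sigma$ exactly $|H|/|Y_\sigma|$ times. The orbit $Y_\sigma$ therefore contributes

$$|\{B'\in Y_\sigma:\mathrm{pos}(B,B')=w\}|$$

to $\mu$. This is the diagonal entry of $T_w$ at $a_\sigma$. Thus $\mu=p_w(q^n)$.

*Step 3: put $n=0$.* Write $R_w=\sum_\lambda R_{w,\lambda}$ according to the generalized eigenspaces of $F$ on cohomology. The eigenvalues $\lambda$ are nonzero. The Grothendieck–Lefschetz formula turns (3.1) into

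$$\sum_\lambda\nu(R_{w,\lambda})\,\lambda^{2n}=p_w(q^n)\qquad(n\ge1).$$

The functions $n\mapsto z^n$ with $z\neq0$ are linearly independent on the positive integers. So the identity also holds for $n=0$, where it reads $\nu(R_w)=p_w(1)=\chi_W(w)$. ∎

Identify $\mathrm{Uch}(W)$ with the set of unipotent characters of $G^F$. We use two theorems of Lusztig.

- **Multiplicity formula** [L1, Theorem 4.23]. We have $R_w=\sum_\Phi\pm\, m_\Phi(w)\,\Phi$. The sign is $+$ except for two characters in type $E_7$ and four in type $E_8$, which have $\mathrm{Eig}(\Phi)=\pm i$.
- **Rationality theorem** [L2, Theorem 0.2 and §1]. The indicator $\nu(\Phi)$ is $1$ if $\mathrm{Eig}(\Phi)$ is real, and $0$ otherwise. (The indicators are listed in [LV, §6.4] and the eigenvalues in [L1, Theorem 11.2].)

Take $\epsilon=\nu$. It satisfies 1 and 2. Applying $\nu$ to the multiplicity formula gives

$$\sum_\Phi\epsilon(\Phi)\,m_\Phi(w)=\nu(R_w)=\chi_W(w),$$

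which is $(*)$. Since $\epsilon\ge0$, uniqueness follows from (2.1). This proves Theorem 1 for all Weyl groups.

## 4. Dihedral groups

Let $W=I_2(m)$ and let $r$ be the product of the two generators. Put $\xi=e^{2\pi\sqrt{-1}/m}$ and $c_k=\xi^k+\xi^{-k}$. We recall the definitions from [L4].

The families are $\{1\}$, $\{\mathrm{sgn}\}$ and one more. The third consists of the elements $\Phi_{(i,j)}$ with $0=i<j<m/2$ or $0<i<j<m-i$, together with the two remaining linear characters $\phi',\phi''$ if $m$ is even. The element $\Phi_{(0,l)}$ is the two-dimensional character with value $c_{lk}$ at $r^k$.

We have $\mathrm{Eig}(\Phi_{(i,j)})=\xi^{-ij}$. The involution $\Delta$ sends $\Phi_{(i,j)}$ to $\Phi_{(i,m-j)}$ for $i>0$, and fixes everything else. The entries of $\mathbf M$ that we need are

$$\mathbf M(\Phi_{(i,j)},\Phi_{(0,l)})=\frac{c_{il}-c_{jl}}m,\qquad \mathbf M(\Phi_{(i,j)},\phi')=\mathbf M(\Phi_{(i,j)},\phi'')=\frac{(-1)^i-(-1)^j}m .$$

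The same formulas with $(i,j)=(0,m/2)$ give the sum of the rows $\phi'$ and $\phi''$.

Let $\theta_i$ be the sum of the characteristic functions of $\{r^i\}$ and $\{r^{-i}\}$. Fourier inversion on $\mathbb Z/m$ gives

$$m_{\Phi_{(i,j)}}=\theta_i-\theta_j,\qquad m_{\phi'}+m_{\phi''}=\theta_0-\theta_{m/2}. \tag{4.1}$$

Let $\epsilon$ be $1$ on the self-dual elements and $0$ elsewhere. The self-dual elements are those of $\mathrm{Irr}(W)$ and, for even $m$, the $\Phi_{(k,m/2)}$ with $0<k<m/2$. By (4.1),

$$\sum_\Phi\epsilon(\Phi)m_\Phi=1+\mathrm{sgn}+\begin{cases}\sum_{0<k<m/2}(\theta_0-\theta_k)&m\text{ odd},\\[2pt] \frac m2(\theta_0-\theta_{m/2})&m\text{ even}.\end{cases}$$

This function vanishes on reflections. For odd $m$ it is $m+1$ at the identity and $1$ at the other rotations. For even $m$ it is $2\pm m$ at $\pm1$ and $2$ at the other rotations. Lemma 2 gives the same values for $\chi_W$. So $(*)$ holds, and (2.1) gives uniqueness.

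**The printed form of condition 2.** Self-dual elements have real eigenvalue. The other elements with real eigenvalue form pairs $\Phi_{(i,j)},\Phi_{(i,m-j)}$ with $0<i<j<m/2$ and $m\mid 2ij$. If there are no such pairs, the two forms of condition 2 coincide.

Such pairs can occur: for $m=12$, both $\Phi_{(2,3)}$ and $\Phi_{(2,9)}$ have eigenvalue $-1$. The two members of a pair have the same $m_\Phi$, by (4.1). Change $\epsilon$ to take the values $+1$ and $-1$ on each pair, in either order. Every function so obtained satisfies 1, 3, $(*)$ and the printed form of 2. So with the printed wording existence always holds, and uniqueness fails exactly when such a pair exists.

## 5. Types $H_3$ and $H_4$

Put $\tau=(1+\sqrt5)/2$ and $t=\tau^{-1}$. Let $\Gamma\cong SL_2(\mathbb F_5)$ be the binary icosahedral group of unit quaternions, containing $\mathbf i,\mathbf j,\mathbf k$. Put $A=\Gamma/\{\pm1\}$, the alternating group on five letters. Choose $u_4,u_3,u_5,u_5'\in\Gamma$, of orders $4,3,5,5$, lifting the nontrivial classes of $A$. The characters of $\Gamma$, named by their degrees, are as follows.

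| | $1$ | $3$ | $3'$ | $4$ | $5$ | $2$ | $2'$ | $4'$ | $6$ |
|---|---|---|---|---|---|---|---|---|---|
| $u_4$ | $1$ | $-1$ | $-1$ | $0$ | $1$ | $0$ | $0$ | $0$ | $0$ |
| $u_3$ | $1$ | $0$ | $0$ | $1$ | $-1$ | $-1$ | $-1$ | $1$ | $0$ |
| $u_5$ | $1$ | $-t$ | $\tau$ | $-1$ | $0$ | $t$ | $-\tau$ | $-1$ | $1$ |
| $u_5'$ | $1$ | $\tau$ | $-t$ | $-1$ | $0$ | $-\tau$ | $t$ | $-1$ | $1$ |

The first five factor through $A$, and the last four are faithful. Let $K\subset A$ be the Klein four-group generated by the images of $\mathbf i$ and $\mathbf j$. Inducing any nontrivial character of $K$ to $A$ gives the character with values $15,-1,0,0,0$, namely

$$I=3+3'+4+5 .$$

### 5.1. Decomposing $\chi_W$

In both types $-1\in W$. By Lemma 2, $\chi_W$ vanishes outside the rotation subgroup $W^+$, and the classes of $\sigma$ and $-\sigma$ contribute equally on $W^+$.

**Type $H_3$.** Here $W=A\times\{\pm1\}$. The involutions are $\pm1$, the 15 reflections, and their negatives. The stabilizer in $A$ of a root line is a Klein four-group acting nontrivially on that line, so the reflections contribute $I$. Thus $\chi_W|_A=2(1+I)$. So $\chi_W$ contains every irreducible character of $W$ exactly once.

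**Type $H_4$.** We use the quaternion model; compare [Gr]. The root system is $\Gamma$. The group $W^+=(\Gamma\times\Gamma)/\{\pm(1,1)\}$ acts by $v\mapsto gvh^{-1}$. Together with $v\mapsto\bar v$, which swaps the two factors, it generates $W$. So $\mathrm{Irr}(W)$ consists of:

- 18 characters, the two extensions of $U\boxtimes U$ for each $U\in\mathrm{Irr}(\Gamma)$;
- 16 characters $[U,V]$ induced from $U\boxtimes V$, where $U\ne V$ have the same central character.

We compute $\chi_W$ on $W^+$. The involutions $\pm1$ each contribute $1\boxtimes1$. The reflections contribute the space of odd functions on $\Gamma$, which is $\sum_{U\text{ faithful}}U\boxtimes U$. So do their negatives.

The remaining involutions are the pairs of elements of order 4. They form one $W^+$-class, that of $\sigma=(\mathbf i,\mathbf i)$, and $\pi_\sigma$ is the product of the roots $\mathbf j$ and $\mathbf k$, up to sign. The element $-1$ fixes $\pi_\sigma$. Modulo $-1$, the centralizer of $\sigma$ in $W^+$ is a subgroup of index 2 in $K\times K$. It contains $(\mathbf i,1)$ and $(1,\mathbf i)$. Both send $\mathbf j\mapsto\mathbf k\mapsto-\mathbf j$, so both negate $\pi_\sigma$.

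Hence inducing $\delta_\sigma$ to $K\times K$ gives two linear characters, each nontrivial on both factors. This class therefore contributes $2\,I\boxtimes I$. Adding up,

$$\chi_W=(\text{the 18 extensions, once each})+\beta,\qquad \beta=2\sum_{\{U,V\}\subset\{3,3',4,5\}}[U,V], \tag{5.1}$$

where the sum is over the six two-element subsets.

### 5.2. The small families

Type $H_4$ has one family $\mathcal F$ with 74 elements. Its members in $\mathrm{Irr}(W)$ are the 16 characters fixed by tensoring with $\mathrm{sgn}$, that is, the $[U,V]$.

In every other family of type $H_3$ or $H_4$, the self-dual elements are exactly those in $\mathrm{Irr}(W)$. By definition, the submatrix of $\mathbf M$ that they index is

$$(1),\qquad \frac12\begin{pmatrix}1&1\\1&1\end{pmatrix}\qquad\text{or}\qquad\frac1{\sqrt5}\begin{pmatrix}t&\tau\\ \tau&t\end{pmatrix}.$$

Put $\epsilon=1$ on these elements and $\epsilon=0$ on the rest of these families. Every row sum is $1$, which is the multiplicity found in §5.1. Uniqueness follows from (2.1). Only $\mathcal F$ remains.

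### 5.3. The large family

**The defining data.** The family $\mathcal F$ is defined by Lusztig's list of degrees [L3] and Malle's eigenvalues and matrix [Ma]. We use two things from this definition. The first is that $\mathbf M$ carries fake degrees to degrees:

$$\mathrm{Deg}(\Phi)=\sum_{\psi\in\mathrm{Irr}(W)}\mathbf M(\Phi,\psi)\,\mathrm{FakeDeg}(\psi)\qquad(\Phi\in\mathcal F). \tag{5.2}$$

The second is the list of degrees of the 28 self-dual elements. Put

$$P=(x^2-1)(x^{12}-1)(x^{20}-1)(x^{30}-1),\qquad y=x+x^{-1}.$$

These degrees are the polynomials

$$\frac{c}{120}\cdot\frac{P}{x^2D(y)}=\frac c{120}\,x^6+\text{higher powers of }x$$

given by Table 1, together with their images under $x\mapsto-x$ and $\sqrt5\mapsto-\sqrt5$. Each occurs once. (See also the remark at the end.)

**Table 1.**

| row | $c$ | $D(y)$ | orbit size |
|---|---|---|---|
| 1 | $t^6$ | $(y-2)^2(y-1)^2(y-t)^2(y-\tau)^2$ | 4 |
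| 2 | $4t^2$ | $(y-2)^2(y+2)^2(y+\tau)^2(y^2-ty-\tau^2)$ | 4 |
| 3 | $15$ | $(y-2)^2(y+1)^2(y^2+y-1)^2$ | 2 |
| 4 | $3$ | $(y-2)^2(y+1)^2(y^2-y-1)^2$ | 2 |
| 5 | $12$ | $(y-2)^2(y+2)^2(y+1)^2(y^2-y-1)$ | 2 |
| 6 | $4\tau^4$ | $(y-2)^2y^2(y+\tau)^2(y^2+ty-\tau^2)$ | 4 |
| 7 | $6$ | $(y-2)^2(y+1)^2(y+\tau)^2(y^2-2-\tau)$ | 4 |
| 8 | $10$ | $(y-2)^2(y^2+y-1)^2(y^2-3)$ | 2 |
| 9 | $12$ | $(y-2)^2(y+1)^2y^2(y^2+y-1)$ | 2 |
| 10 | $2$ | $(y+1)^2y^2(y^2+y-1)^2$ | 2 |

Put $\epsilon=1$ on the orbits of rows 1–9, $\epsilon=-1$ on the orbit of row 10, and $\epsilon=0$ on the rest of $\mathcal F$. By (5.1), we must prove

$$\sum_{\Phi\in\mathcal F}\epsilon(\Phi)\,m_\Phi=\beta. \tag{5.3}$$

**Reduction to regular elements.** Call $(g,h)\in W^+$ *good* unless the images of $g$ and $h$ in $A$ are nontrivial and have the same order.

**Lemma 4.** *A linear combination $f$ of the $[U,V]$ that vanishes on good elements is zero.*

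*Proof.* View $f$ as a symmetric class function on $\Gamma\times\Gamma$. Splitting it into even and odd parts, we may assume $f(-g,h)=\pm f(g,h)$. It is orthogonal to every $U\boxtimes U$. For $U$ of the same parity as $f$, this says

$$a\,U(u_4)^2+b\,U(u_3)^2+c\,U(u_5)^2+d\,U(u_5')^2+e\,U(u_5)U(u_5')=0.$$

Here $a,b,c,d,e$ are positive multiples of the values of $f$ at $(u_4,u_4)$, $(u_3,u_3)$, $(u_5,u_5)$, $(u_5',u_5')$ and $(u_5,u_5')$. These five values determine $f$.

If $f$ is even, the characters $U=1,4,5$ give $a=b=c+d+e=0$. If $f$ is odd, then $a=0$ because $u_4$ is conjugate to $-u_4$, and $U=4',6$ give $b=c+d+e=0$. In both cases the two remaining characters give $e=\tau^2c+t^2d=t^2c+\tau^2d$. Hence $c=d$ and $e=3c$, so all five numbers vanish. ∎

**Lemma 5.** *If $w$ is good and $\zeta$ is an eigenvalue of $w$, then $m_\Phi(w)=\mathrm{Deg}(\Phi)(\zeta)$ for all $\Phi\in\mathcal F$.*

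*Proof.* We claim that no root is orthogonal to the $\zeta$-eigenspace of $w=(g,h)$.

If $g$ or $h$ is $\pm1$, this eigenspace and its complex conjugate span the whole space, and the claim follows. Otherwise $g$ and $h$ have distinct prime orders in $A$. If their real parts are $\cos\theta$ and $\cos\theta'$, the eigenvalues of $w$ are $e^{i(\pm\theta\pm\theta')}$. These have order $12$, $15$, $20$ or $30$. A root orthogonal to the eigenspace would have at least 12 images under powers of $w$, all in one plane. But a plane contains at most 10 roots.

So some $\zeta$-eigenvector of $w$ lies on no reflecting hyperplane. In this situation Springer's theorem [Sp, Proposition 4.5] gives $\psi(w)=\mathrm{FakeDeg}(\psi)(\zeta)$ for all $\psi\in\mathrm{Irr}(W)$, these characters being real. Now apply (5.2). ∎

**Existence.** We have

$$\beta(g,h)=2\,I(g)I(h)-2\sum_{U\in\{3,3',4,5\}}U(g)U(h).$$

At $w=\pm1$ this is $2(225-59)=332$. At any other good element, column orthogonality in $A$ gives $\beta(g,h)=2I(g)I(h)+2$. This equals $-28$ if $\zeta$ has order 4. It equals $2$ in the remaining cases, where $\zeta$ has order $3,5,6,10,12,15,20$ or $30$.

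By Lemmas 4 and 5, it suffices to show that $\sum_{\Phi\in\mathcal F}\epsilon(\Phi)\mathrm{Deg}(\Phi)$ takes these values at $\zeta$. This polynomial is even and has rational coefficients. So we need only one root of unity of each of the orders $1,3,4,5,12,15,20$.

To evaluate the degrees, note that $x^{-32}P$ is the product of the sixteen quadratics

$$(y\pm2)^2,\quad (y\pm1)^2,\quad y^2,\quad (y\pm t)^2,\quad (y\pm\tau)^2,$$
$$y^2-3,\quad y^2-2-\tau,\quad y^2-2+t,\quad y^2\pm ty-\tau^2,\quad y^2\pm\tau y-t^2.$$

Let $T$ be the one that vanishes at $\zeta$. The value $\kappa$ of $P/(120x^2T)$ at $\zeta$ is as follows.

| order of $\zeta$ | 1, 2 | 3, 6 | 4 | 5, 10 | 12 | 15, 30 | 20 |
|---|---|---|---|---|---|---|---|
| $\kappa$ | $120$ | $3$ | $2$ | $5$ | $1/10$ | $1/4$ | $1/6$ |

A degree in Table 1 vanishes at $\zeta$ unless $T$ divides $D$. In that case its value is $c\kappa$ divided by the value of $D/T$. For example, row 1 at $y=t$ gives

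$$\frac{5t^6}{(t-2)^2(t-1)^2(t-\tau)^2}=\frac{5t^6}{5t^2\cdot t^4\cdot1}=1.$$

Table 2 lists the nonzero values of $\epsilon(\Phi)\mathrm{Deg}(\Phi)(\zeta)$ on each orbit.

**Table 2.**

| row | order 1 | order 3 | order 4 | order 5 | order 12 | order 15 | order 20 |
|---|---|---|---|---|---|---|---|
| 1 | 24, 24 | 3, 3 | | 1, 5 | | | |
| 2 | 6, 6, 30, 30 | | | 4 | | 1 | |
| 3 | 8 | 5 | | 3 | | | |
| 4 | 40 | 1 | | 3 | | | |
| 5 | 10, 18 | 4 | | | | | |
| 6 | 24, 24 | | −2, −2, −2, −2 | −4 | | 1 | |
| 7 | 16, 16 | −2, −2 | | −6 | | | 1, 1 |
| 8 | 48 | | | −2 | 1, 1 | | |
| 9 | 8 | −4 | −6, −6 | | | | |
| 10 | | −6 | −4, −4 | −2 | | | |
| **sum** | **332** | **2** | **−28** | **2** | **2** | **2** | **2** |

The sums are the values of $\beta$. This proves (5.3).

**Uniqueness.** In $\mathcal F$, only the special character has a term $x^6$ in its fake degree. So by (5.2), $\mathbf M(\Phi_0,\Phi)$ is a fixed positive multiple of the coefficient $c$ of $\Phi$.

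Let $\epsilon'$ satisfy 1–3. By (2.1), the numbers $c$ with $\epsilon'(\Phi)=-1$ sum to $4$. Their Galois conjugates then also sum to $4$. Every $c$ and its conjugate are positive, so both are at most $4$ for these $\Phi$. This leaves only rows 4 and 10, with values $3,3,2,2$. The only way to obtain $4$ is $2+2$, so $\epsilon'=\epsilon$.

This completes the proof of Theorem 1. ∎

**Remark on Table 1.** Since $\mathrm{Uch}(H_4)$ is defined by lists, Table 1 is input to the proof. I recomputed its entries from cyclotomic Harish-Chandra theory [BM, BMM] and have not collated them with the printed lists, which CHEVIE displays with `UnipotentCharacters(CoxeterGroup("H",4))`. The sixteen polynomials that are nonzero at $x=1$ are the generic degrees of [AL].

Table 2 gives a check that no row is missing. That theory prescribes, up to sign, the nonzero values of the self-dual degrees in $\mathcal F$ at a root of unity of order $d$:

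- the degrees of the $[U,V]$ for $d=1,2$;
- the nine character degrees of $\Gamma$ for $d=3,5,6,10$;
- the four faithful degrees of $\Gamma$, twice each, for $d=4$;
- $1,1$ for $d=12,15,20,30$.

Table 2 exhausts each list, and by Lemmas 4 and 5 no degree in $\mathcal F$ vanishes at all these roots. Finally, row 10 gives the two elements with lowest term $x^6/60$ on which Marberg's computation found $\epsilon=-1$.

## References

- [AL] D. Alvis and G. Lusztig, *The representations and generic degrees of the Hecke algebra of type $H_4$*, J. reine angew. Math. 336 (1982).
- [BM] M. Broué and G. Malle, *Zyklotomische Heckealgebren*, Astérisque 212 (1993).
- [BMM] M. Broué, G. Malle and J. Michel, *Split spetses for primitive reflection groups*, arXiv:1204.5846.
- [C] B. Casselman, *Verifying Kottwitz' conjecture by computer*, Represent. Theory 4 (2000).
- [DL] P. Deligne and G. Lusztig, *Representations of reductive groups over finite fields*, Ann. of Math. 103 (1976).
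- [DM] F. Digne and J. Michel, *Fonctions L des variétés de Deligne–Lusztig et descente de Shintani*, Mém. Soc. Math. France 20 (1985).
- [GM] M. Geck and G. Malle, *Frobenius–Schur indicators of unipotent characters and the twisted involution module*, arXiv:1204.3590.
- [Gr] L. C. Grove, *The characters of the hecatonicosahedroidal group*, J. reine angew. Math. 265 (1974).
- [Ka] N. Kawanaka, *On subfield symmetric spaces over a finite field*, Osaka J. Math. 28 (1991).
- [Ko] R. Kottwitz, *Involutions in Weyl groups*, Represent. Theory 4 (2000).
- [L1] G. Lusztig, *Characters of Reductive Groups over a Finite Field*, Ann. of Math. Studies 107 (1984).
- [L2] G. Lusztig, *Rationality properties of unipotent representations*, J. Algebra 258 (2002); arXiv:math/0103232.
- [L3] G. Lusztig, *Coxeter groups and unipotent representations*, Astérisque 212 (1993), 191–203.
- [L4] G. Lusztig, *Exotic Fourier transform*, Duke Math. J. 73 (1994).
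- [LV] G. Lusztig and D. Vogan, *Hecke algebras and involutions in Weyl groups*, arXiv:1109.4606.
- [Ma] G. Malle, *An exotic Fourier transform for $H_4$*, appendix to [L4].
- [M] E. Marberg, *How to compute the Frobenius–Schur indicator of a unipotent character of a finite Coxeter system*, arXiv:1202.1311.
- [SS] T. Shoji and K. Sorlin, *Subfield symmetric spaces for finite special linear groups*, arXiv:math/0403039.
- [Sp] T. A. Springer, *Regular elements of finite reflection groups*, Invent. Math. 25 (1974).
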